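\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sampling without decay or regularity]{Sampling and Reconstruction in Reproducing Kernel Subspaces of $L^p$ without Decay or Regularity of the Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_p$ be the subspace of $L^p$ reproduced by a bounded measurable kernel whose rows and columns are bounded in $L^r$ for some $r<2$. We assume neither off-diagonal decay nor continuity. We show that one point can be chosen in each cell of any partition into cells of small equal measure so that sampling on $V_p$ is almost isometric, simultaneously for all $p$ in a given compact subinterval of $(r,r')$. If the integral operator is a bounded idempotent, the frame algorithm reconstructs every signal from these samples at an exponential rate. The range of exponents is sharp. For each $p>2$ we construct an orthogonal projection that is bounded on $L^p(\Rd)$ and satisfies the hypothesis with $r=p'$, but whose range in $L^p(\Rd)$ has no stable sampling set. Thus the Freeman--Speegle discretization theorem extends to $L^p$ inside the natural interval of exponents and fails at its end.
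\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question of sampling theory is which spaces of signals can be recovered stably from their values on a discrete set. A set $\Gamma$ is a \emph{stable sampling set} for a space $V\subset L^p$ of everywhere defined functions if there are constants $0<A\le B<\infty$ with
\begin{equation}\label{stable}
A\|f\|_p^p\le\sum_{\gamma\in\Gamma}|f(\gamma)|^p\le B\|f\|_p^p\quad\text{for all }f\in V.
\end{equation}
For band-limited signals and shift-invariant spaces we refer to \cite{AG}. Nashed and Sun \cite{NS} proposed a general model: $V$ is the range on $L^p(\Rd)$ of an idempotent integral operator
\begin{equation}\label{T}
Tf(x)=\int K(x,y)f(y)\,d\mu(y).
\end{equation}
They assumed that $|K(x,y)|$ is dominated by an integrable function of $x-y$, and that the same is true of the modulus of continuity of $K$, with a majorant whose integral tends to zero with the step. They then proved that every relatively-separated set with small gap is a stable sampling set, and they analyzed iterative reconstruction from it. Decay and regularity assumptions of this type also underlie the discretization of coorbit spaces \cite{FG,FR} and later work on reproducing kernel subspaces \cite{CJS,LSX}. For non-integrable kernels on groups, \cite{DDD} obtains Banach frames with the help of a second kernel having additional smoothness.

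\medskip
For $p=2$ these assumptions are not needed for the existence of a sampling set. Using the solution of the Kadison--Singer problem \cite{MSS}, Freeman and Speegle \cite{FS} proved that every bounded continuous frame can be sampled to give a frame, and Bownik \cite{Bo} made the result nearly tight. So a closed subspace of $L^2$ with uniformly bounded point evaluations can always be sampled stably, if repetitions are allowed. In this paper we determine how far this extends to $p\ne2$.

We work on a $\sigma$-finite measure space $(X,\mu)$ and write $p'=p/(p-1)$. Our assumption on the measurable kernel $K:X\times X\to\CC$ is that, for some $1\le r<2$ and $M<\infty$,
\begin{equation}\label{H}
|K(x,y)|\le M,\quad \|K(x,\cdot)\|_r\le M,\quad \|K(\cdot,y)\|_r\le M\qquad\text{for all }x,y\in X.
\end{equation}
Let $T^t$ be the integral operator with kernel $K^t(x,y)=K(y,x)$. For $r\le p\le r'$ put
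\[
V_p=\{f\in L^p: f(x)=Tf(x)\text{ for all }x\},\qquad
V_p^t=\{f\in L^p: f(x)=T^tf(x)\text{ for all }x\}.
\]
The integrals converge absolutely, and these are closed subspaces with uniformly bounded point evaluations. We call $K$ \emph{idempotent} if
\begin{equation}\label{idem}
\int K(x,z)K(z,y)\,d\mu(z)=K(x,y)\quad\text{for all }x,y\in X.
\end{equation}
If in addition $T$ is bounded on $L^p$, then $V_p$ is its range. The kernels of \cite{NS} satisfy \eqref{H} with $r=1$, as well as \eqref{idem}; see \cite[Theorem A.1]{NS}.

Condition \eqref{H} involves no metric, and it is close to the definition of a reproducing kernel space. Indeed, let $K$ be bounded, Hermitian and idempotent, and let $T$ be bounded on $L^p$. Then point evaluations are uniformly bounded on the ranges of $T$ in $L^p$ and in $L^{p'}$ exactly when the rows of $K$ are bounded in $L^{\min(p,p')}$. We shall need only that they are bounded in $L^r$ for some $r<\min(p,p')$.

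\medskip
In Section \ref{sec2} we study samplability. We show that \emph{if \eqref{H} holds and $r<p<r'$, then every partition of $X$ into cells of small equal measure $\delta$ has a transversal $\Gamma$ with}
\[
(1-C\delta^c)\|f\|_p^p\le\delta\sum_{\gamma\in\Gamma}|f(\gamma)|^p\le(1+C\delta^c)\|f\|_p^p\quad\text{for all }f\in V_p .
\]
The same set serves for all $p$ in a compact subinterval of $(r,r')$, and it also discretizes the duality between $V_p$ and $V^t_{p'}$; see Theorem \ref{main}. In Section \ref{sec4} we deduce the exponential convergence of the frame algorithm, an atomic decomposition, and the pointwise variance of the reconstruction from noisy samples.

\medskip
In Section \ref{sec5} we show that the strict inequality $r<\min(p,p')$ cannot be relaxed. \emph{For every $p>2$ there is an orthogonal projection, bounded on $L^p(\Rd)$ and satisfying \eqref{H} with $r=p'$, such that $V_p$ has no stable sampling set at all}; see Theorem \ref{counter}. Thus a complemented reproducing kernel subspace of $L^p$ with uniformly bounded point evaluations need not be samplable.

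\medskip
The closest earlier results concern $N$-dimensional subspaces of $L^p$ on a probability space. Assume that $\|f\|_\infty\le C\sqrt N\|f\|_2$ on the subspace. Dai and Kosov recently proved that $O(N)$ equally weighted points discretize the $L^p$ norms for $p\le2$ \cite{DK1}, and that $O(N^{p/2})$ points suffice for $p>2$ \cite{DK2}; see also \cite{PT} for weighted points. The selection theorem of \cite{DK1} is dimension-free, so for $p\le 2$ our sampling inequality is closely related to theirs. The selection theorem of \cite{DK2} controls vectors in a Euclidean ball, and this does not capture $V_p$ for $p>2$, since in general $V_p\not\subset L^2$. Under the weaker inequality $\|f\|_\infty\le CN^{1/p}\|f\|_p$, the bounds known for $p>2$ contain logarithms of $N$ \cite{Ko,DKM}, and so do not pass to infinite dimensions. The new parts of Theorem \ref{main} are the sampling inequality for $p>2$ and the discretization of the duality, which yields linear reconstruction on both sides of $p=2$.

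\medskip
The core of the proof is in Section \ref{sec3}. We halve a very dense sampling set repeatedly, as in \cite{NOU,FS}. Each halving is produced by the Lov\'asz local lemma, applied to a weighted family of disjointly supported pieces of approximants; this scheme, including a greedy approximation step, also appears in \cite{DK1,DK2}. We use the perceptron argument \cite{No}, Maurey's empirical method \cite{Pi}, and a cluster estimate of the kind familiar from \cite{KP}. The main difficulty is that the kernel has infinitely many scales and that its truncations need not be uniformly bounded operators. A weak interaction of very long range can then join many unrelated local pieces of a signal. We remove such links by thresholding from coarse to fine scales (Lemma \ref{dictionary}).

\section{Samplability of signals in a reproducing kernel space}\label{sec2}

\begin{thm}\label{main}
Let $1\le r<p_0\le2$, and let $K$ satisfy \eqref{H}. There are constants $c,C,\delta_0>0$, depending only on $r,p_0,M$, with the following property. Let $\{U_j\}_{j\ge1}$ be a finite or countable measurable partition of $X$ with $\mu(U_j)=\delta\le\delta_0$ for all $j$. Then there are points $\gamma_j\in U_j$ such that, for every $p\in[p_0,p_0']$,
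\begin{equation}\label{MZ}
\Big|\delta\sum_j|f(\gamma_j)|^p-\|f\|_p^p\Big|\le C\delta^c\|f\|_p^p\quad\text{for all }f\in V_p\cup V_p^t,
\end{equation}
and
\begin{equation}\label{bil}
\Big|\delta\sum_jf(\gamma_j)g(\gamma_j)-\int fg\,d\mu\Big|\le C\delta^c\|f\|_p\|g\|_{p'}\quad\text{for all }f\in V_p,\ g\in V^t_{p'}.
\end{equation}
\end{thm}

The theorem does not require $T$ to be bounded or idempotent. Partitioning $\Rd$ into small cubes gives the following.

\begin{cor}\label{Rdcor}
Let $K$ satisfy \eqref{H} on $\Rd$ and let $r<p<r'$. Then $V_p$ has relatively-separated stable sampling sets with arbitrarily small gap and with $B/A$ arbitrarily close to one. This applies to every measurable kernel with $|K(x,y)|\le C(1+|x-y|)^{-\alpha}$, provided that $1<p<\infty$ and $|1/p-1/2|<\alpha/d-1/2$.
\end{cor}

In finite dimensions we obtain a Marcinkiewicz-type theorem with the optimal order of the number of points, also for $p>2$.

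\begin{cor}\label{finite}
Let $1\le r<p_0\le 2$, let $e_1,\dots,e_N$ be orthonormal functions on a probability space $\Omega$, and put $D(x,y)=\sum_ke_k(x)\overline{e_k(y)}$. Assume that $D(x,x)\le MN$ and $\|D(x,\cdot)\|_r\le MN^{1-1/r}$ for all $x$. Then for $0<\varepsilon<1$ there are $m\le C\varepsilon^{-C}N$ points $x_j$, with $C=C(r,p_0,M)$, such that
\[
(1-\varepsilon)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(x_j)|^p\le(1+\varepsilon)\|f\|_p^p
\]
for all $f\in\operatorname{span}\{e_k\}$ and all $p\in[p_0,p_0']$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} on $\Omega\times[0,N)$ to the kernel $D/N$ and the cells $\Omega\times[(j-1)N/m,jN/m)$.
\end{proof}

\begin{rem}
Without regularity of the kernel, not every set with small gap can be a sampling set. Let $E\subset[0,1)$ be compact and nowhere dense with $|E|>0$, and let $K(x,y)=|E|^{-1}\sum_{k\in\mathbb Z}\chi_E(x-k)\chi_E(y-k)$. Then \eqref{H} and \eqref{idem} hold with $r=1$, but all signals vanish on an open dense set. So, in contrast with \cite{NS}, the points have to be chosen. We make no claim for $p=1$ or $p=\infty$.
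\end{rem}

We derive Theorem \ref{main} from a statement about finite sets. Fix $s$ with $r<s<p_0$ and put
\[
\omega(t)=\min(t^s,t^{s'}),\qquad A^{(1)}=\frac K{2M},\qquad A^{(2)}=\frac{K^t}{2M},\qquad P=|A^{(1)}|^r+|A^{(2)}|^r .
\]
The kernel $P$ is symmetric, and
\begin{equation}\label{Pbounds}
0\le P\le1,\qquad\int P(x,y)\,d\mu(y)\le1 .
\end{equation}
For $h=(h_1,h_2):X\to\CC^2$ with $\int\omega(|h|)\,d\mu<\infty$, let $\mathbf Ah=(A^{(1)}h_1,A^{(2)}h_2)$, where the kernels act as integral operators. The integrals converge absolutely at every point, because $h\in L^s+L^{s'}$.

A \emph{configuration of weight $w$} is a finite list of points $(x_i)_{i\in I}$, repetitions allowed, together with the measure $\nu$ on $I$ that gives mass $w$ to each index. Functions on $X$ are regarded as functions on $I$. For an integer $l\geq 2$ we put
\[
P_i=P(x_i,\cdot),\qquad H=w\sum_{i\in I}P_i,\qquad\Lambda(\nu)=\max_{i\in I}\int P_iH^l\,d\mu .
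\]
If $I=\{1,\dots,2n\}$, a \emph{halving} of $\nu$ is a configuration $\nu'$ of weight $2w$ obtained by keeping one index of each pair $\{2j-1,2j\}$. We write $I_L=\{1,\dots,2L\}$.

\begin{prop}\label{halving}
There are an integer $l\ge2$ and constants $c,C,w_0>0$, depending only on $r,s$, with the following property. Every configuration $\nu$ of weight $w\le w_0$ with $I=\{1,\dots,2n\}$ and $\Lambda(\nu)\le2^l+1$ has a halving $\nu'$ such that $\Lambda(\nu')\le\Lambda(\nu)+Cw^c$ and
\begin{equation}\label{halvingeq}
\Big|\int_{I_L}\phi(\mathbf Ah)\,d(\nu'-\nu)\Big|\le Cw^c\Big(\int\omega(|h|)\,d\mu+\int\omega(|\mathbf Ah|)\,d\nu\Big)
\end{equation}
for all $h$, all $L\le n$, and all $1$-Lipschitz functions $\phi:\CC^2\to\CC$ vanishing outside $\{1/4\le|z|\le3\}$.
\end{prop}

The proposition is proved in Section \ref{sec3}.

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity it suffices to consider pairs $F=(f,g)\in V_p\times V_{p'}^t$ with $\|f\|_p\le1$, $\|g\|_{p'}\le1$ and $p\in[p_0,p_0']$, and to prove
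\begin{equation}\label{goal}
\Big|\delta\sum_j\Phi(F(\gamma_j))-\int\Phi(F)\,d\mu\Big|\le C\delta^c
\end{equation}
when $\Phi(z)$ is one of $|z_1|^p$, $|z_2|^{p'}$, $z_1z_2$. Note that $F=\mathbf A(2MF)$. Put $\varrho(z)=|z_1|^p+|z_2|^{p'}$. All constants below are uniform in $p$.

\emph{Step 1: summation over levels.} Let $\Delta_kz=(2^{-k/p}z_1,2^{-k/p'}z_2)$. Choose a Lipschitz function $\chi$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\chi(2^{-k}t)=1$ for $t>0$. The function $\phi=\Phi\cdot\chi(\varrho)$ is $C$-Lipschitz and vanishes outside $\{1/4\le|z|\le3\}$, and
\[
\Phi(z)=\sum_{k\in\mathbb Z}2^k\phi(\Delta_kz).
\]
Since $s<p_0\le p,p'\le p_0'<s'$, summing geometric series gives $\sum_k2^k\omega(|\Delta_kz|)\le C\varrho(z)$. We apply \eqref{halvingeq} to $h=2M\Delta_kF$, multiply by $2^k$ and sum. For the halving of Proposition \ref{halving} this yields
\begin{equation}\label{onestep}
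\Big|\int_{I_L}\Phi(F)\,d(\nu'-\nu)\Big|\le Cw^c\Big(2+\int\varrho(F)\,d\nu\Big).
\end{equation}

\emph{Step 2: a very dense set.} Consider the pseudometric
\[
d(x,x')=\sum_{a=1,2}\|A^{(a)}(x,\cdot)-A^{(a)}(x',\cdot)\|_r .
\]
The kernel is measurable for the square of a countably generated $\sigma$-algebra containing the cells. Hence $d$ is separable and its balls are measurable. By H\"older's inequality, $|F(x)|\le C$, and for $d(x,x')\le1$,
\[
|F(x)-F(x')|\le Cd(x,x')^{1/p_0'},\qquad\|P(x,\cdot)-P(x',\cdot)\|_l\le Cd(x,x')^{1/l}.
\]
So the functions $x\mapsto\Phi(F(x))$ and the $L^l$-valued function $x\mapsto P(x,\cdot)$ are uniformly bounded and uniformly equicontinuous for $d$.

Split $U_j$ into countably many measurable pieces of small diameter. Keep finitely many that carry almost all the measure, pick a point in each, and round their measures to dyadic fractions of $\delta$. This gives a list $\Gamma_j$ of $2^{n_j}$ points of $U_j$, each of weight $2^{-n_j}\delta$, that integrates all the above functions over $U_j$ with error at most $2^{-j}\delta$. The lists $\Gamma_j$ are now fixed.

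\emph{Step 3: halving.} Fix $J$ and let $m=\max_{j\le J}n_j$. Repeat each point of $\Gamma_j$ exactly $2^{m-n_j}$ times, and concatenate the lists for $j=1,\dots,J$. We get a configuration $\nu$ of weight $2^{-m}\delta$. By \eqref{Pbounds}, its function $H$ is the sum of a function with values in $[0,1]$ and a function of $L^l$ norm at most $\delta\le1$. Minkowski's inequality in $L^l(P_i\,d\mu)$ gives $\Lambda(\nu)\le2^l$. Also $\int\varrho(F)\,d\nu\le4$.

Apply Proposition \ref{halving} $m$ times. Every pair lies within one cell. The weights that occur are $2^{-m}\delta,\dots,\delta/2$, so $\sum w^c\le C\delta^c$. If $\delta_0$ is small, $\Lambda$ therefore stays below $2^l+1$. By \eqref{onestep}, each step multiplies $2+\int\varrho(F)\,d\nu$ by at most $1+Cw^c$, so this quantity stays bounded. At the end there is one point $\gamma_j^J\in\Gamma_j$ for each $j\le J$. Adding the estimates \eqref{onestep} and the errors of Step 2, we obtain
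\begin{equation}\label{prefix}
\Big|\delta\sum_{j\le L}\Phi(F(\gamma_j^J))-\int_{U_1\cup\dots\cup U_L}\Phi(F)\,d\mu\Big|\le C\delta^c\quad\text{for all }L\le J .
\end{equation}

\emph{Step 4: the limit.} If the partition is finite we are done. Otherwise, since each $\Gamma_j$ is finite, there is a subsequence of values of $J$ along which every $\gamma_j^J$ is eventually equal to some $\gamma_j$. These points satisfy \eqref{prefix} for all $L$. Letting $L\to\infty$ gives \eqref{goal}. The series converge absolutely, because $|\Phi|\le\varrho$.
\end{proof}

\section{Halving a sampling set}\label{sec3}

In this section we prove Proposition \ref{halving}. Constants depend only on $r$ and $s$, and $w$ is assumed small.

We first fix parameters. For an integer $l\ge2$ put
\[
\sigma=1+\frac1l,\qquad\theta=\frac{\sigma(2-s)}{s-\sigma},\qquad\kappa=2-r-(r-1)\theta .
\]
As $l\to\infty$, the number $\theta$ decreases to $s'-2$, and $\kappa$ tends to $(s-r)/(s-1)>0$. This is where $r<s$ is used. Fix $l$ so that $\sigma<s$ and $\kappa>0$. Put $b=2+2\theta$, fix $R\ge8$ with $4^bR^{-\kappa}\le1/2$, and set
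\[
\eta=w^{1/(b+7)},\qquad\eta_m=4^{-m}\eta .
\]
For a given $h$ we write
\[
u=\mathbf Ah,\qquad N=\int\omega(|h|)\,d\mu+\int\omega(|u|)\,d\nu ,
\]
and we may assume that $0<N<\infty$.

\begin{lem}\label{weak}
We have $\int P_iH^a\,d\mu\le2^l+1$ for $0\le a\le l$. For every measurable $\varphi\ge0$ and $t>0$,
\[
\nu\Big\{i:\int P_i\varphi\,d\mu>t\Big\}\le3t^{-\sigma}\int\varphi^\sigma\,d\mu .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{Pbounds} and H\"older's inequality. Let $Z$ be the set in the second claim and $H_Z=w\sum_{i\in Z}P_i$. Then $\int H_Z^{l+1}\,d\mu\le\int H_ZH^l\,d\mu\le3^l\nu(Z)$. Since $\sigma'=l+1$,
\[
t\,\nu(Z)\le\int\varphi H_Z\,d\mu\le\|\varphi\|_\sigma\big(3^l\nu(Z)\big)^{1/(l+1)} .\qedhere
\]
\end{proof}

\subsection{Sparse approximation at all scales}

\begin{lem}\label{sparse}
There are constants $B\ge1$ and $C_0$, and finite families $\mathcal A_k$, $k\ge0$, of functions $I\to\CC^2$, called atoms, with the following properties. Put $D_k=(R^{k+1}/w)^B$. Each atom in $\mathcal A_k$ is supported on at most $D_k$ indices, and each index lies in the support of at most $D_k$ atoms of $\mathcal A_k$. For every $h$ there are functions $u_k$, each a sum of $n_k$ atoms from $\mathcal A_k$ with repetitions allowed, such that, with $u_{\ge k}=\sum_{k'\ge k}u_{k'}$,
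\begin{enumerate}
\item[(a)] $\sum_k(k+1)n_k\le C\eta^{-b}N$;
\item[(b)] $\nu\{|u-u_{\ge0}|>C_0\eta\}\le C\eta N$;
\item[(c)] $\#\{i:|u_{\ge k}(i)|>C_0\eta_k\}\le D_kN$ for all $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the two components separately and add the results. So let $A$ be one of $A^{(1)},A^{(2)}$, let $h$ be scalar, and let $u=Ah$. Write $A=\sum_{m\ge0}A_m$, where $A_m$ is the restriction of $A$ to the set on which $R^{-m-1}<|A|\le R^{-m}$.

\emph{Step 1: one scale of the kernel.} Fix $m$, and put $\tau=R^{-m}$ and $a_i=A_m(x_i,\cdot)$. Then
\begin{equation}\label{ai}
|a_i|\le R\tau^{1-r}P_i,\qquad\|a_i\|_2^2\le\tau^{2-r}.
\end{equation}
Let $\alpha=\eta_m\tau^{r-1}\le1$ and $\beta=(\alpha^\sigma\eta_m)^{-1/(s-\sigma)}\ge1$. Split $h=h^{\rm lo}+h^{\rm mid}+h^{\rm hi}$ according to whether $|h|\le\alpha$, $\alpha<|h|\le\beta$ or $|h|>\beta$. By Lemma \ref{weak}, the set $Z_m=\{i:\int P_i|h^{\rm hi}|\,d\mu>\alpha\}$ satisfies
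\[
\nu(Z_m)\le3\alpha^{-\sigma}\beta^{\sigma-s}N=3\eta_mN .
\]
By \eqref{ai}, we have $|\int a_i(h^{\rm lo}+h^{\rm hi})\,d\mu|\le2R\eta_m$ for $i\notin Z_m$. Moreover,
\[
\|h^{\rm mid}\|_2^2\le\max(\alpha^{2-s'},\beta^{2-s})N\le(\alpha\eta_m)^{-\theta}N .
\]

Start with $\xi=h^{\rm mid}$. As long as $|\int a_j\xi\,d\mu|>2\eta_m$ for some $j\in I$, choose a fourth root of unity $\zeta$ with $\operatorname{Re}(\bar\zeta\int a_j\xi\,d\mu)\ge\eta_m$, and replace $\xi$ by $\xi-\eta_m\tau^{r-2}\zeta\,\overline{a_j}$. By \eqref{ai}, each step decreases $\|\xi\|_2^2$ by at least $\eta_m^2\tau^{r-2}$. So the process stops after $L_m$ steps, where
\begin{equation}\label{Lm}
L_m\le\eta_m^{-b}\tau^\kappa N\le2^{-m}\eta^{-b}N .
\end{equation}
Let $(j_t,\zeta_t)$, $t\le L_m$, be the choices made, and put
\[
G_m(i,j)=\eta_m\tau^{r-2}\int a_i\overline{a_j}\,d\mu,\qquad g_m=\sum_{t\le L_m}\zeta_tG_m(\cdot,j_t).
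\]
Then
\begin{equation}\label{gm}
|A_mh(x_i)-g_m(i)|\le3R\eta_m\quad\text{for }i\notin Z:=\bigcup_{m'}Z_{m'},\qquad\nu(Z)\le4\eta N .
\end{equation}
The matrix $G_m$ is Hermitian and does not depend on $h$. By \eqref{ai} and Lemma \ref{weak},
\begin{equation}\label{schur}
w\sum_i|G_m(i,j)|\le R^2\tau^{-r}\int P_jH\,d\mu\le CR^{2m}.
\end{equation}

\emph{Step 2: the tails of $G_m$.} Let $\rho_k=\eta^{b+3}R^{-3k}$. Write $G_m=\sum_{k\ge m}G_{m,k}$, where $G_{m,m}$ contains the entries of modulus greater than $\rho_m$, and $G_{m,k}$, for $k>m$, contains those with modulus in $(\rho_k,\rho_{k-1}]$. By \eqref{schur} and $\eta\ge w$, every row and column of $G_{m,k}$ has at most $CR^{5k}w^{-b-4}$ nonzero entries. The atoms of scale $k$ are the nonzero functions
\[
2^{k-m}\zeta\,G_{m,k}(\cdot,j),\qquad0\le m\le k,\quad j\in I,\quad\zeta^4=1,
\]
placed in the appropriate component of $\CC^2$. They satisfy the two support conditions if $B$ is large.

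Independently for all $m$, $t\le L_m$ and $k\ge m$, retain the term $2^{k-m}\zeta_tG_{m,k}(\cdot,j_t)$ with probability $2^{m-k}$. Let $u_k$ be the sum of the retained terms of scale $k$, let $n_k$ be their number, and put $e_k=u_k-\EE u_k$. Terms with $m=k$ are always retained. So \eqref{Lm} and \eqref{schur} give
\[
\EE n_k\le(k+1)2^{-k}\eta^{-b}N,\qquad
\EE\|e_k\|_{L^2(\nu)}^2\le C\sum_{m<k}L_m2^{k-m}\rho_{k-1}R^{2m}\le C4^{-k}\eta^3N .
\]
By Markov's inequality, some outcome satisfies (a) and $\sum_k2^k\|e_k\|^2_{L^2(\nu)}\le C\eta^3N$. For this outcome,
\begin{equation}\label{ek}
\Big\|\sum_k|e_k|\Big\|_{L^2(\nu)}^2\le C\eta^3N .
\end{equation}
Since $u-u_{\ge0}=\sum_m(A_mh-g_m)-\sum_ke_k$, statement (b) follows from \eqref{gm}, \eqref{ek} and Chebyshev's inequality.

\emph{Step 3: partial sums.} For $m<k$, let $g_{m,k}$ be defined like $g_m$, with $G_m$ replaced by $\sum_{k'\ge k}G_{m,k'}$. Then
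\[
u_{\ge k}=u-\sum_{m<k}A_mh-\sum_{m\ge k}(A_mh-g_m)+\sum_{m<k}g_{m,k}+\sum_{k'\ge k}e_{k'} .
\]
We estimate the five terms in turn. First, $\nu\{|u|>\eta_k\}\le\eta_k^{-s'}N$. For the second term we have $|\sum_{m<k}A_m|\le R^kP$. Splitting $h$ at the level $\alpha_k=R^{-k}\eta_k$ and using Lemma \ref{weak}, we see that this term exceeds $2\eta_k$ on a set of measure at most $3\alpha_k^{-s'}N$. The third term is at most $4R\eta_k$ outside $Z$, by \eqref{gm}. The fourth has $L^1(\nu)$ norm at most $CR^{2k}\eta^{-b}N$, by \eqref{Lm} and \eqref{schur}. The fifth is controlled by \eqref{ek}. Therefore
\[
\nu\{|u_{\ge k}|>(4R+5)\eta_k\}\le(R^{k+1}/\eta)^CN .
\]
Dividing by $w$ and increasing $B$ gives (c).
\end{proof}

\subsection{Decomposition into local pieces}

A \emph{dictionary} is a countable indexed family of nonzero functions $\psi:I\to\CC^2$, each with a \emph{length} $\ell(\psi)\ge0$. Its \emph{load} is
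\[
\max_{i\in I}\sum_{\psi:\ \psi(i)\ne0}e^{-\ell(\psi)} .
\]
A \emph{cluster} is a nonempty finite multiset $\mathcal C$ of members that is connected when two members are joined if their supports meet. We write $\overline{\mathcal C}$ for the union of the supports of its members.

\begin{lem}\label{cluster}
Let a dictionary have load at most $\lambda\le1/2$. Give each cluster the length $\ell(\mathcal C)=2\lambda\,\#\overline{\mathcal C}+\sum_{\psi\in\mathcal C}\ell(\psi)$. Then $\sum_{\mathcal C:\ i\in\overline{\mathcal C}}e^{-\ell(\mathcal C)}\le\lambda$ for every $i\in I$.
\end{lem}

\begin{proof}
Put $z_\psi=e^{-\ell(\psi)}\le1/2$. Form a random multiset in which the members have independent multiplicities, $\psi$ occurring $k$ times with probability $(1-z_\psi)z_\psi^k$. A cluster $\mathcal C$ is a connected component of this multiset with probability
\[
\prod_{\psi\in\mathcal C}z_\psi\prod_{\psi:\ \supp\psi\cap\overline{\mathcal C}\ne\emptyset}(1-z_\psi)\ge e^{-\ell(\mathcal C)},
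\]
because $1-z\ge e^{-2z}$ on $[0,1/2]$. For the clusters with $i\in\overline{\mathcal C}$ these events are disjoint. Each implies that some member covering $i$ occurs, which has probability at most $\lambda$.
\end{proof}

\begin{lem}\label{dictionary}
There is a dictionary $\mathcal D$ of load at most $w$ with the following property. For every $h$ there is a finite sum $v$ of members of $\mathcal D$, with pairwise disjoint supports and total length at most $C\eta^{-b}\log(1/w)N$, such that
\begin{equation}\label{uv}
\nu\{|u-v|>C\eta\}\le C\eta N .
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda_k=2^{-k}D_{k+1}^{-1}$ and $t_k=2C_0\eta_k$. Then $\lambda_0\le w$ and $\lambda_{k+1}\le\lambda_k/2$. Give the atoms of $\mathcal A_k$ the length
\[
\ell_k=\log(2D_k/\lambda_k)\le C(k+1)\log(1/w),
\]
so that $\mathcal A_k$ has load at most $\lambda_k/2$. Let $\Theta_k(z)=z$ if $|z|>t_k$, and $\Theta_k(z)=0$ otherwise.

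Fix a top scale $k_*$ and start from $\mathcal D_{k_*+1}=\emptyset$. Suppose that $\mathcal D_{k+1}$ has been defined and has load at most $\lambda_{k+1}$. Then $\mathcal D_{k+1}\cup\mathcal A_k$ has load at most $\lambda_k$. For each of its clusters $\mathcal C$, put the function $\Theta_k(\sum_{\psi\in\mathcal C}\psi)$ into $\mathcal D_k$ unless it is zero, with the length given by Lemma \ref{cluster} for $\lambda=\lambda_k$. By that lemma, $\mathcal D_k$ has load at most $\lambda_k$. The dictionaries $\mathcal D_0$ increase with $k_*$, and we let $\mathcal D$ be their union.

Given $h$, take the functions $u_k$ of Lemma \ref{sparse}, and choose $k_*$ so that $n_k=0$ for $k>k_*$. Define
\[
v_{k_*+1}=0,\qquad v_k=\Theta_k(v_{k+1}+u_k),\qquad v=v_0 .
\]
Then $|v_k-u_{\ge k}|\le\sum_{k'\ge k}t_{k'}=4t_k/3$, and \eqref{uv} follows from (b). If $v_k(i)\ne0$, then $|u_{\ge k}(i)|>t_k-4t_{k+1}/3>C_0\eta_k$. Hence (c) gives
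\[
\#\supp v_k\le D_kN .
\]
By downward induction, $v_k$ is a sum of disjointly supported members of $\mathcal D_k$. Indeed, the members forming $v_{k+1}$ and the $n_k$ atoms forming $u_k$ split into connected components with disjoint supports, and $\Theta_k$ acts on each component separately. In this step the total length increases by at most
\[
n_k\ell_k+2\lambda_k(D_{k+1}N+n_kD_k)\le n_k(\ell_k+2)+2^{1-k}N .
\]
Summing over $k$ and using (a) completes the proof.
\end{proof}

\subsection{Choice of the halving}

We use the local lemma in the following form.

\begin{lem}\label{LLL}
Consider countably many events $\mathcal E$, each determined by a nonempty subset $S(\mathcal E)$ of finitely many independent random signs. Suppose that there are numbers $q_{\mathcal E}\ge0$ and $\lambda\le1/2$ such that
\[
\PP(\mathcal E)\le q_{\mathcal E}\,e^{-2\lambda\#S(\mathcal E)}\ \text{ for all }\mathcal E,\qquad\sum_{\mathcal E:\ j\in S(\mathcal E)}q_{\mathcal E}\le\lambda\ \text{ for all }j .
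\]
Then some choice of signs avoids all the events.
\end{lem}

\begin{proof}
The product of $1-q_{\mathcal E'}$ over all events $\mathcal E'$ sharing a sign with $\mathcal E$ is at least $e^{-2\lambda\#S(\mathcal E)}$. So the general Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} applies to every finite subfamily. As there are only finitely many choices of signs, one of them avoids all the events.
\end{proof}

\begin{proof}[Proof of Proposition \ref{halving}]
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs. Keep the index $2j-1$ if $\varepsilon_j=1$, and the index $2j$ otherwise. Note that $|\nu'-\nu|=\nu$. We apply Lemma \ref{LLL}, with $\lambda=\eta^2/4$, to two families of events.

\emph{Level sets of the dictionary.} Partition $\CC^2$ into cubes of side $\eta$, and let $\mathcal Q$ be the set of those that meet $\{1/4\le|z|\le3\}$. There are at most $C\eta^{-4}$ of them, and they lie in $\{|z|\ge1/5\}$. For $\psi\in\mathcal D$ and $Q\in\mathcal Q$ with $E=\psi^{-1}(Q)\ne\emptyset$, consider the event that the inequality
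\begin{equation}\label{sets}
\max_{L\le n}|(\nu'-\nu)(E\cap I_L)|\le w\big(\eta\,\#E+\ell(\psi)/\eta\big)
\end{equation}
fails. It depends on the at most $\#E$ pairs that meet $E$. By the maximal form of Hoeffding's inequality, its probability is at most $2e^{-\ell(\psi)}e^{-\eta^2\#E/2}$. We take $q=2e^{-\ell(\psi)}$. An index lies in at most one set $\psi^{-1}(Q)$ for each $\psi$, so these events contribute at most $4w$ to the sum of the $q$'s at any sign.

\emph{The quantity $\Lambda$.} The function $H$ associated with $\nu'$ is
\[
H'=H+w\sum_j\varepsilon_j(P_{2j-1}-P_{2j}),\qquad0\le H'\le2H .
\]
Put $\Psi_i=\int P_i(H')^l\,d\mu$ for $i\in I$. Since $\EE(H'-H)^2\le wH$, Taylor's formula and Lemma \ref{weak} give $\EE\Psi_i\le\Lambda(\nu)+Cw$. Changing $\varepsilon_j$ changes $\Psi_i$ by at most
\[
c_{ij}=l2^lw\int P_i(P_{2j-1}+P_{2j})H^{l-1}\,d\mu ,
\]
and Lemma \ref{weak} shows that
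\[
c_{ij}\le Cw,\qquad\sum_jc_{ij}\le C,\qquad\sum_ic_{ij}\le C .
\]
Let $S_{i,k}=\{j:c_{ij}>2^{-k}\}$, and let $\Psi_{i,k}$ be the conditional expectation of $\Psi_i$ given the signs in $S_{i,k}$. Then $\Psi_{i,0}=\EE\Psi_i$, and $\Psi_{i,k}=\Psi_i$ for large $k$. When $S_{i,k}\ne\emptyset$, which requires $2^{-k}<Cw$, consider the event that the inequality
\begin{equation}\label{doob}
\Psi_{i,k}-\Psi_{i,k-1}\le2^{1-k}\big(\eta\,\#S_{i,k}+k/\eta\big)
\end{equation}
fails. It depends on the signs in $S_{i,k}$. Each sign in $S_{i,k}\setminus S_{i,k-1}$ changes $\Psi_{i,k}$ by at most $2^{1-k}$. So the bounded differences inequality \cite{Mc}, applied conditionally on the signs in $S_{i,k-1}$, bounds the probability by $e^{-4k}e^{-2\eta^2\#S_{i,k}}$. We take $q=e^{-4k}$. A given $j$ lies in at most $C2^k$ of the sets $S_{i,k}$, so these events contribute at most $Cw^4$ at any sign.

For small $w$ we have $4w+Cw^4\le\eta^2/4$. By Lemma \ref{LLL} there is a halving for which all the inequalities \eqref{sets} and \eqref{doob} hold. Summing \eqref{doob} over $k$ gives
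\[
\Psi_i\le\Lambda(\nu)+Cw+4\eta\sum_jc_{ij}+C\eta^{-1}w\log(1/w)\le\Lambda(\nu)+C\eta ,
\]
which is the bound for $\Lambda(\nu')$.

It remains to prove \eqref{halvingeq}. Let $v$ be given by Lemma \ref{dictionary}. We have $|\phi|\le3$ and $\nu\{|u|\ge1/8\}\le CN$. Hence \eqref{uv} implies
\[
\int|\phi(u)-\phi(v)|\,d\nu\le C\eta N,\qquad\nu\{|v|\ge1/5\}\le CN .
\]
Replace $\phi$ on each $Q\in\mathcal Q$ by one of its values on $Q$. This changes $\phi(v)$ by at most $C\eta N$ in $L^1(\nu)$. The set $\{v\in Q\}$ is the disjoint union of the sets $\psi^{-1}(Q)$ over the members $\psi$ forming $v$. Therefore \eqref{sets} gives
\begin{align*}
\Big|\int_{I_L}\phi(u)\,d(\nu'-\nu)\Big|&\le C\eta N+3\sum_{Q\in\mathcal Q}\Big(\eta\,\nu\{v\in Q\}+\frac w\eta\sum_\psi\ell(\psi)\Big)\\
&\le C\eta N+C\eta^{-5-b}w\log(1/w)N\le C\eta N ,
\end{align*}
because $w=\eta^{b+7}$. This is \eqref{halvingeq} with $c=1/(b+7)$.
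\end{proof}

\section{Frame reconstruction algorithm and pointwise error estimates}\label{sec4}

In this section $K$ satisfies \eqref{H} and \eqref{idem}, the points $\gamma_j$ are given by Theorem \ref{main}, and $\varepsilon=C\delta^c$ is the constant in \eqref{MZ} and \eqref{bil}. As in \cite[Section 4]{NS}, we use the frame operator
\[
Sf=\delta\sum_jf(\gamma_j)K(\cdot,\gamma_j).
\]

\begin{thm}\label{algorithm}
Let $p\in[p_0,p_0']$, let $T$ be bounded on $L^p$ with norm $\|T\|\ge1$, and assume that $\rho:=\varepsilon\|T\|<1$. For $a=(a_j)\in\ell^p$ define
\[
f_0=\delta\sum_ja_jK(\cdot,\gamma_j),\qquad f_n=f_0+f_{n-1}-Sf_{n-1}\quad(n\ge1).
\]
Then the series converge unconditionally in $L^p$, and $f_n$ converges to some $f_\infty\in V_p$, with
\[
\|f_n-f_\infty\|_p\le\frac{\rho^{n+1}}{1-\rho}\|f_0\|_p .
\]
For every $f\in V_p$,
\begin{equation}\label{noise}
\|f_\infty-f\|_p\le\frac{2\|T\|}{1-\rho}\Big(\delta\sum_j|a_j-f(\gamma_j)|^p\Big)^{1/p}.
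\end{equation}
In particular the algorithm is consistent. Moreover,
\[
V_p=\Big\{\sum_ja_jK(\cdot,\gamma_j):a\in\ell^p\Big\}.
\]
\end{thm}

\begin{proof}
Write $\langle f,g\rangle=\int fg\,d\mu$. By Fubini's theorem, the adjoint of $T$ agrees with $T^t$ on bounded functions supported on sets of finite measure. It agrees with $T^t$ on all of $L^{p'}$, since $T^t:L^{p'}\to L^\infty$ is bounded. By \eqref{idem}, $K(\cdot,y)\in V_p$ and $K(x,\cdot)\in V^t_{p'}$. It follows that $T$ and $T^t$ are projections onto $V_p$ and $V_{p'}^t$.

Let $k\in L^{p'}$ and $g=T^tk$. For a finite sequence $a$, \eqref{MZ} gives
\[
|\langle f_0,k\rangle|=\Big|\delta\sum_ja_jg(\gamma_j)\Big|\le2\|T\|\,\delta^{1/p}\|a\|_p\|k\|_{p'} .
\]
So $a\mapsto f_0$ extends to a map from $\ell^p$ to $V_p$ of norm at most $2\|T\|\delta^{1/p}$, and the series converges unconditionally. For $f\in V_p$, \eqref{bil} gives
\[
|\langle Sf-f,k\rangle|=\Big|\delta\sum_jf(\gamma_j)g(\gamma_j)-\langle f,g\rangle\Big|\le\rho\|f\|_p\|k\|_{p'} .
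\]
Thus $\|1-S\|\le\rho$ on $V_p$, and $f_n=\sum_{i\le n}(1-S)^if_0$ converges to $f_\infty=S^{-1}f_0$ at the stated rate. The identity $f_\infty-f=S^{-1}(f_0-Sf)$ gives \eqref{noise}. The identity $f=S(S^{-1}f)$ gives the last assertion.
\end{proof}

The variance formula of \cite[Section 5]{NS} also holds without regularity of the kernel, with a relative error that is uniform in the point.

\begin{cor}
Assume the hypotheses of Theorem \ref{algorithm} with $p=2$ and $\rho\le1/2$, and put $R_j=S^{-1}K(\cdot,\gamma_j)$. Let $f\in V_2$, and let $\epsilon_j$ be independent random variables with mean zero and variance $\sigma_0^2$. Then for every $x\in X$ the reconstruction
\[
\tilde f(x)=\delta\sum_j(f(\gamma_j)+\epsilon_j)R_j(x)
\]
converges in mean square, is unbiased, and satisfies
\[
\EE|\tilde f(x)-f(x)|^2=\sigma_0^2\,\delta\,\big(1+O(\delta^c)\big)\int|K(x,y)|^2\,d\mu(y).
\]
The implied constant depends only on $r,p_0,M$ and $\|T\|$.
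\end{cor}

\begin{proof}
Let $g_x\in V_2^t$ be the image of $K(x,\cdot)$ under the adjoint of $S^{-1}T$ for the pairing $\langle\cdot,\cdot\rangle$. Then $R_j(x)=\langle K(\cdot,\gamma_j),g_x\rangle=g_x(\gamma_j)$. Since $f=S^{-1}Sf$, the error is $\delta\sum_j\epsilon_jg_x(\gamma_j)$. It has mean zero and variance $\sigma_0^2\delta^2\sum_j|g_x(\gamma_j)|^2$. Now apply \eqref{MZ} to $g_x$, and use $\|g_x-K(x,\cdot)\|_2\le2\rho\|T\|\,\|K(x,\cdot)\|_2$.
\end{proof}

\section{A reproducing kernel space without stable sampling sets}\label{sec5}

In this section we show that the results above fail at the ends of the interval $(r,r')$, even for orthogonal projections.

\begin{thm}\label{counter}
Let $2<p<\infty$, $q=p'$ and $d\ge1$. There is a real symmetric kernel $K$ on $\Rd$ that satisfies \eqref{idem} and \eqref{H} with $r=q$, for which $T$ is bounded on $L^s(\Rd)$ for all $q\le s\le p$, and which has the following property. For every set $\Gamma\subset\Rd$, at least one of these statements holds:
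\begin{enumerate}
\item[(i)] some nonzero $f\in V_q\cap V_p$ vanishes on $\Gamma$;
\item[(ii)] some $f\in V_p$ satisfies $\sum_{\gamma\in\Gamma}|f(\gamma)|^p=\infty$.
\end{enumerate}
In particular, $V_p$ has no stable sampling set.
\end{thm}

\begin{rem}
By Theorems \ref{main} and \ref{algorithm}, for this same kernel every space $V_s$ with $q<s<p$ has nearly tight sampling sets and a convergent frame algorithm. At the other end $s=q$, Theorem \ref{algorithm} fails for every $\Gamma$. In case (i) the samples do not determine the signal. In case (ii), by duality, the map $a\mapsto\sum_\gamma a_\gamma K(\cdot,\gamma)$ is unbounded from $\ell^q(\Gamma)$ to $L^q$.
\end{rem}

We need two lemmas. The first amplifies, by tensor powers, the fact that the constant in the von Bahr--Esseen inequality \cite{vBE} exceeds one (see \cite{Pin}). Write $[n]=\{1,\dots,n\}$. A \emph{box} in $[n]^k$ is a product of $k$ two-element sets.

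\begin{lem}\label{chaos}
Let $1<q<2$. There is $\beta>1$ such that for all $k,n\ge1$ there are real random variables $a_i$, $i\in[n]^k$, on a finite probability space, with $\|a_i\|_q=1$,
\[
\Big\|\sum_iy_ia_i\Big\|_q\le2^k\|y\|_q\quad\text{for all }y,\qquad
\Big\|\sum_{i\in\mathcal B}a_i\Big\|_q=\beta^k2^{k/q}\quad\text{for every box }\mathcal B .
\]
\end{lem}

\begin{proof}
Let $\xi$ equal $1-\epsilon$ with probability $\epsilon$ and $-\epsilon$ otherwise, and let $\tilde\xi$ be an independent copy. Then $\EE\xi=0$, and as $\epsilon\to0$,
\[
\EE|\xi|^q=\epsilon+\epsilon^q+O(\epsilon^2),\qquad\EE|\xi+\tilde\xi|^q=2\epsilon+2^q\epsilon^q+O(\epsilon^2).
\]
Since $1<q<2$, we can fix $\epsilon$ so that $\beta:=2^{-1/q}\|\xi+\tilde\xi\|_q/\|\xi\|_q>1$. Take independent copies $\xi_{m,j}$ of $\xi/\|\xi\|_q$, for $m\in[k]$ and $j\in[n]$, and put $a_i=\prod_m\xi_{m,i_m}$. The two equalities follow from independence. By symmetrization and $q\le2$,
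\[
\Big\|\sum_jy_j\xi_{m,j}\Big\|_q\le2\Big\|\Big(\sum_j|y_j\xi_{m,j}|^2\Big)^{1/2}\Big\|_q\le2\|y\|_q .
\]
Applying this successively for $m=1,\dots,k$, with Fubini's theorem, gives the inequality.
\end{proof}

\begin{lem}[Erd\H os \cite{Er}]\label{box}
For every $k\ge1$ and $\alpha>0$, if $n$ is large enough, every subset of $[n]^k$ with at least $\alpha n^k$ elements contains a box.
\end{lem}

\begin{proof}[Proof of Theorem \ref{counter}]
We construct one finite-dimensional block for each $k\ge1$. Let $m=\lceil2^{kp}\rceil$, and let $n$ be a multiple of $m$ for which Lemma \ref{box} holds with $\alpha=1/m$. Let $a_i$ be given by Lemma \ref{chaos} on $(\Omega,\PP)$, where all points of $\Omega$ have positive probability.

The block is a disjoint union $Z\cup Y$. The set $Y$ consists of cells $Y_i$, $i\in[n]^k$, of measure $1/m$. We collect them arbitrarily into \emph{groups} of $m$ cells, so that each group has measure one. The set $Z$ consists of cells $Z_\omega$, $\omega\in\Omega$, of measure $t\,\PP(\omega)\ge1$, where $t$ is large. Let $E$ be the operator of averaging over the groups, let $E_Z$ be the operator of averaging over the cells $Z_\omega$, and let $\mathcal Z$ be the range of $E_Z$. We regard the $a_i$ as members of $\mathcal Z$.

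For a function $\varphi$ on $Z$, let $A\varphi$ be the function on $Y$ whose value on $Y_i$ is
\[
(A\varphi)_i=t^{-1/q}\int_Za_i\varphi .
\]
By Lemma \ref{chaos} and duality,
\[
\|A\varphi\|_\infty\le\|\varphi\|_p,\qquad\|A\varphi\|_{L^p(Y)}\le m^{-1/p}2^k\|\varphi\|_p\le\|\varphi\|_p .
\]
For every box $\mathcal B$ there is $\varphi\in\mathcal Z$ with $\|\varphi\|_p=1$ and $\sum_{i\in\mathcal B}(A\varphi)_i=\beta^k2^{k/q}$. By H\"older's inequality it satisfies
\begin{equation}\label{big}
\sum_{i\in\mathcal B}|(A\varphi)_i|^p\ge\beta^{kp}.
\end{equation}
The norm of $A$ from $L^q(Z)$ to $L^q(Y)$ is a constant times $t^{1/p-1/q}$. So we can fix $t$ so large that $B=(1-E)A$ satisfies
\[
\|B\|_{p\to p}\le2,\qquad\|B^*\|_{p\to p}=\|B\|_{q\to q}\le1/4 .
\]

Let $W_k$ be the space of functions on $Z\cup Y$ of the form $(\varphi,B\varphi+\psi)$, where $\varphi\in\mathcal Z$ and $\psi$ is constant on each group. Since $EB=0$, the orthogonal projection onto $W_k$ is
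\[
T_k(f_1,f_2)=(\varphi,B\varphi+Ef_2),\qquad\varphi=(1+B^*B)^{-1}(E_Zf_1+B^*f_2).
\]
As $\|B^*B\|_{p\to p}\le1/2$, we get $\|T_k\|_{p\to p}\le9$. For $f=(\varphi,B\varphi+\psi)\in W_k$, the function $\psi$ is the group average of $f|_Y$, and so
\[
\|\varphi\|_\infty\le\|f\|_p,\qquad\|B\varphi\|_\infty\le2\|f\|_p,\qquad\|\psi\|_\infty\le\|f\|_p .
\]
Thus $\|f\|_\infty\le3\|f\|_p$ on $W_k$. The kernel $K_k$ of $T_k$ is real, symmetric and idempotent, and it follows that $\|K_k(x,\cdot)\|_q\le27$ for all $x$. The function $e=K_k(x,\cdot)$ belongs to $W_k$, so
\[
\|e\|_\infty\le3\|e\|_p\le3\|e\|_\infty^{1-q/p}\,27^{q/p}.
\]
Hence $|K_k|\le27\cdot3^{p/q}$. None of these bounds depends on $k$.

Realize all the cells of all the blocks as consecutive spherical shells of the prescribed measures, so that they partition $\Rd$. Let $K$ be the direct sum of the kernels $K_k$. Then \eqref{idem} holds, and \eqref{H} holds with $r=q$. The operator $T$ is bounded on $L^p$, hence on $L^q$ by symmetry, and on the intermediate spaces by interpolation.

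Suppose that (i) fails for $\Gamma$. The indicator function of each group lies in $V_q\cap V_p$, so $\Gamma$ meets every group. In the $k$-th block, $\Gamma$ therefore meets at least $n^k/m$ of the cells $Y_i$. By Lemma \ref{box} it meets all the cells of some box $\mathcal B$. Take $\varphi$ as in \eqref{big}, and put $f_k=(\varphi,A\varphi)$. Since $A\varphi=B\varphi+EA\varphi$, we have $f_k\in W_k$. Moreover,
\[
\|f_k\|_p^p\le2,\qquad\sum_{\gamma\in\Gamma}|f_k(\gamma)|^p\ge\beta^{kp}.
\]
The functions $f_k$ have disjoint supports. Hence $f=\sum_k\beta^{-k}f_k$ belongs to $V_p$ and satisfies (ii).
\end{proof}

\end{document}
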